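\documentclass[twoside,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\boG}{\mathcal{G}}
\newcommand{\boS}{\mathcal{S}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\title{Lifetime of chaotic transients after an unstable--unstable pair bifurcation
\footnote{\emph{keywords}: superpersistent transients, saddle-node, partial hyperbolicity, exponential law, Lifshitz tails.
\emph{2020 Mathematics Subject Classification:} 37D30, 37G35, 37A50.}}
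\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grebogi, Ott and Yorke predicted that a chaotic attractor destroyed by the collision of two unstable periodic orbits leaves transients of length $\exp(C/\sqrt\eps)$. We prove this for partially hyperbolic maps with one strong unstable direction, when the attractor carries the only non-escaping $u$-Gibbs measure. We obtain an exponential limit law and an asymptotic equivalent of the mean lifetime. The prefactor is periodic in $1/\sqrt\eps$ and need not be constant. We also obtain exact Lifshitz tails for a class of Schr\"odinger operators over expanding maps.
\end{abstract}

\section{Introduction}

When a chaotic attractor touches the boundary of its basin, it is replaced by a chaotic transient. At distance $\eps$ from the threshold, the mean duration of the transient is usually a negative power of $\eps$. Grebogi, Ott and Yorke (\cite{GOY83}, \cite{GOY85}) found a very different behavior when the contact is a saddle-node between two periodic orbits that are both unstable. Their model is
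\begin{equation}\label{goy}
(\theta,z)\mapsto\bigl(2\theta,\ \alpha z+z^2+\beta\cos 2\pi\theta\bigr),
\qquad \beta=\tfrac14(1-\alpha)^2+\eps .
\end{equation}
To escape, an orbit must follow a repelling channel for about $\eps^{-1/2}$ steps, which suggests a lifetime $C_1\exp(C_2/\sqrt\eps)$. In \cite{GOY85}, such an expression is derived as a lower bound and compared with numerical experiments. See also Pelikan \cite{Pel85} for estimates of very long transients. The law has since been used widely in physics (\cite{LT11}), for instance for phase slips of forced chaotic oscillators (\cite{POR97}). We know of no proof of the law for general maps, and of no asymptotic equivalent or limit theorem even for \eqref{goy}.

We prove both, in any dimension and without a skew product structure. Let $M=S^1\times B$, where $S^1=\R/\mathbb Z$ and $B$ is a closed Euclidean ball. Let $f_\eps:M\to\Int M$ be a $C^\infty$ family of maps, not necessarily invertible. We make four assumptions.
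\begin{enumerate}
\item[(H1)] \emph{Unstable cone.} There are $D>0$ and $\Lambda>1$ such that, for $z\in M$ and $|w|\leq D$,
\[
Df_0(z)(1,w)=J(z,w)\,(1,\Xi(z,w)),\qquad J>\Lambda,\quad |\Xi|<D,\quad \|\partial_w\Xi\|<1 .
\]
\item[(H2)] \emph{Saddle-node.} The map $f_0$ has a periodic orbit $P\ni p$ of period $q$, along which it is a local diffeomorphism. Near $p$ there are coordinates $(u,x,s)$, jointly $C^{10}$ in the point and in $\eps$, with $u,x$ scalar, in which
\[
f_\eps^q(u,x,s)=\bigl(\lambda_\eps(x)u,\ g_\eps(x),\ A_\eps(x)s\bigr).
\]
Here $p$ is the origin for $\eps=0$, $\lambda:=\lambda_0(0)>1$, $\|A_0(0)\|<1$, and
\[
g_\eps(x)=x+b\eps+ax^2+O(|x|^3+|\eps x|+\eps^2),\qquad a,b>0 .
\]
\item[(H3)] \emph{Crisis.} There is a compact set $U$, containing $P$ and the local unstable curve $\{x=0,s=0\}$ of $p$, with $f_0(U\setminus P)\subset\Int U$. There is an open set $W$ with $f_0(\overline W)\subset W$ and $\overline W\cap U=\emptyset$. For every small $x>0$, the $f_0$-orbit of some point $(u,x,0)$ enters $W$.
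\item[(H4)] \emph{One attractor.} The map $f_0$ has exactly one $u$-Gibbs measure $\mu$ with $\mu(W)=0$, and $p\in\supp\mu$.
\end{enumerate}
A $u$-Gibbs measure is an invariant probability measure made of regular densities on curves tangent to the cone (Definition \ref{def_pairs}). We check these conditions for \eqref{goy} in Section \ref{sec_examples}.

The lifetime of a point is $\tau_\eps(z)=\inf\{n\geq0 : f_\eps^n z\in W\}$. Let $\boB$ be the set of points whose $f_0$-orbit enters $\Int U$. Our main result is the following (Theorem \ref{main} is more precise).

\begin{thm*}
Set $N=\pi/\sqrt{ab\eps}$. There is a continuous, positive, $1$-periodic function $\Phi$ such that the rate
\[
\gamma_\eps=\lambda^{-N}\,\Phi(N)
\]
has the following properties as $\eps\to0^+$, for every probability measure $m$ with a bounded density and $m(\boB)=1$.
\begin{itemize}
\item For all $t>0$, $m(\gamma_\eps\tau_\eps>t)\to e^{-t}$.
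\item The mean lifetime satisfies $\int\tau_\eps\dd m\sim 1/\gamma_\eps$.
\end{itemize}
\end{thm*}

The predicted law therefore holds up to a bounded factor. It cannot hold in general with a constant prefactor: $\max\Phi/\min\Phi$ can be arbitrarily large (Proposition \ref{oscillation}).

Spectral methods for small holes, such as \cite{KL09}, require a spectral gap. Our assumptions do not even include mixing. Instead, we show in Section \ref{sec_curves} that weak convergence of time averages determines their mass in arbitrarily thin strips transverse to the cone. Section \ref{sec_channel} describes the strip through which orbits escape. In Section \ref{sec_limit}, these facts give a linear integral equation for the limit distribution of the lifetime.

Several tools are classical. The $u$-Gibbs measures are those of \cite{PS82}, and we handle them through standard pairs, as in \cite{Dol04}. Proposition \ref{passage} is a real version of the convergence to Lavaurs maps (\cite{Dou94}). Transition maps of this kind, and the oscillations they cause, appear in \cite{NPT83} and \cite{HY02}. We prove it by summing the increments of a function that is singular at the neutral point, as is done for a neutral curve in \cite{Gou07}. The integral equation is similar to the relation between hitting and return times in \cite{HLV05}.

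\begin{rmq}
Coordinates as in (H2) are provided by a theorem of Takens (\cite{Tak71}, and \cite{IY91} for families). They exist, with any finite smoothness, when the multiplier $1$ is simple and the other multipliers $\lambda_i$ satisfy $|\prod\lambda_i^{k_i}|\notin\{1,|\lambda_j|\}$ for all $j$ and all nonnegative integers $k_i$ with $\sum k_i\geq2$. On a surface there is no variable $s$ and this condition is automatic, so (H2) only says that the saddle-node unfolds generically. We do not treat several strong unstable directions.
\end{rmq}

Throughout, $\eps\geq0$ is small, and $C$ denotes constants independent of $\eps$.

\section{Admissible curves}\label{sec_curves}

\subsection{Preliminaries}

The map $Df_0^q(p)$ expands the vectors of the cone exponentially, and does not expand those of the hyperplane $\{{\rm d}u=0\}$. Hence ${\rm d}u$ does not vanish on nonzero vectors of the cone. Their iterates converge in direction to $\partial_u$, so $\partial_u$ lies in the cone, and in its interior by (H1).

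Let $O=\{|u|,|x|,|s|\leq r\}$, a box which depends on $\eps$ through the coordinates. We fix $r$ so small that these two properties hold on $O$, together with the following ones:
\begin{itemize}
\item $\lambda_\eps(x)\leq2\lambda$, and $\lambda_\eps(x)^{-1}$ and $\|A_\eps(x)\|$ are bounded by a constant less than $1$;
\item $g_\eps$ is increasing, and $g_\eps(x)>x$ unless $\eps=x=0$;
\item $f_\eps^iO$ is disjoint from $O$ for $0<i<q$, and from $\overline W$ for $0\leq i\leq q$.
\end{itemize}
Using the coordinates for $\eps=0$, define the compact set
\[
\Sigma=\bigcup_{0\leq i<q}f_0^{-i}\bigl(O\cap\{u=0,\ x\leq0\}\bigr)\supset P .
\]

\begin{lem}\label{boundary}
The orbit $P$ is disjoint from $\Int U$. For $\eps=0$, the only point of $U\cap O$ with $u=x=0$ is $p$.
\end{lem}
\begin{proof}
Suppose that $(0,0,s)\in\Int U$. Take $z=(u,x,0)$, with $x>0$, whose orbit enters $W$. Its local preimages $(u_n,x_n,0)$ under $f_0^{qn}$ tend to $p$. For large $n$ we get $(u_n,x_n,s)\in U$, and the image of this point under $f_0^{qn}$ tends to $z$. Since $U$ is closed and forward invariant, $z\in U$, which is absurd.

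In particular $p\notin\Int U$. As $f_0$ is open near $P$, the same holds for all points of $P$. Therefore all positive iterates of a point of $U\setminus P$ lie in $\Int U$. If $(0,0,s)\in U$ with $s\neq0$, we would get $(0,0,A_0(0)s)\in\Int U$, which has been excluded.
\end{proof}

\subsection{Standard pairs}

\begin{defn}\label{def_pairs}
An \emph{admissible curve} is a graph $\theta\mapsto(\theta \bmod 1,h(\theta))\in M$ over a compact interval $I\subset\R$, where $|h'|\leq D$ and $h'$ is $D_1$-Lipschitz. A \emph{pair} is such a curve with a probability measure $\rho(\theta)\dd\theta$, where $\log\rho$ is $D_2$-Lipschitz. Its \emph{length} is $|I|$, and it is \emph{standard} if $\delta\leq|I|\leq2\delta$. Let $\boS$ be the set of probability measures on $M$ that are mixtures of standard pairs. A \emph{$u$-Gibbs measure} of $f_\eps$ is an $f_\eps$-invariant element of $\boS$.
\end{defn}

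We now choose the constants. The inequalities in (H1) persist for small $\eps$. Under $f_\eps$, the Lipschitz constants of $h'$ and $\log\rho$ become at most $(D_1+C)/\Lambda$ and $(D_2+C(1+D_1))/\Lambda$. For $D_1$ large, and then $D_2$ large, the image of a pair is thus a pair. Its length is multiplied, and $\sup\rho$ is divided, by at least $\Lambda$. We also take $D_1$ so large that the $u$-segments of $O$ are admissible. We take $\delta<1/2$ so small that a standard curve meeting $f_\eps(\overline W)$ is contained in $W$.

A pair of length at least $\delta$ can be cut into standard pairs. So $\boS$ is invariant under every $f_\eps$, and it contains normalized Lebesgue measure. It is convex, and weakly compact by the Arzel\`a--Ascoli theorem. Averaging the iterates of the unstable curve of $p$ gives a $u$-Gibbs measure carried by $U$. Hence $\mu(U)=1$.

\begin{defn}
Let $\eps_k\to0$. A sequence of probability measures $m_k$ is \emph{regular with weight $c$} if each $m_k$ is a mixture of pairs of length at least $\delta$, the mean of $\sup\rho$ over these pairs tends to $0$, and $m_k$ converges weakly to a measure equal to $c\mu$ near $O$.
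\end{defn}

The constant sequence $\mu=(f_0^k)_*\mu$ is regular with weight $1$.

\begin{lem}\label{averages}
Let $\eps_k\to0$, $T_k\to\infty$, $\sigma_k\in\boS$, and $m_k=\frac1{T_k}\sum_{j<T_k}(f_{\eps_k}^j)_*\sigma_k$. Along a subsequence, $c=\lim m_k(M\setminus W)$ exists, and $m_k$ converges to a measure equal to $c\mu$ on $M\setminus W$. This subsequence is regular with weight $c$.
\end{lem}
\begin{proof}
The mean of $\sup\rho$ is at most $CT_k^{-1}\sum\Lambda^{-j}$. Any limit point $m$ is a $u$-Gibbs measure of $f_0$. Invariance gives $m(\overline W)\leq m(f_0\overline W)$, so $m(\overline W\setminus f_0\overline W)=0$. In particular $m(\partial W)=0$.

Decompose $m$ into standard pairs. Almost every curve that meets the open set $W$ must meet $f_0\overline W$, and is then contained in $W$. So the restriction of $m$ to $M\setminus W$ is a multiple of an element of $\boS$. It is invariant, and (H4) shows that it equals $c\mu$.
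\end{proof}

\begin{lem}\label{decided}
On any admissible curve, the $f_0$-orbit of almost every point enters $W$ or $\Int U\setminus\Sigma$.
\end{lem}
\begin{proof}
Let $Z$ be the set of points whose orbit avoids $W\cup\Int U$. It is closed and forward invariant. If some pair gives it positive mass, all iterates of this pair give it at least that mass. Lemma \ref{averages} then yields $\mu(Z)>0$. But $\mu(U\setminus P)=1$, so $\mu(\Int U)=1$ by invariance, a contradiction. Finally, admissible curves are transverse to $\{u=0\}$, so only countably many points of such a curve ever enter $\Sigma$.
\end{proof}

\subsection{Mass of thin strips}

In the next lemma, $b_k$ may tend to $0$ at any speed. This is why no rate of mixing is needed.

\begin{lem}\label{trace}
There is a Radon measure $\nu$ on $\{|x|,|s|<r\}$ with the following property. For every regular sequence $m_k$ with weight $c$, every positive sequence $b_k\to0$, and every continuous $\varphi$ with compact support in $\R\times\{|x|,|s|<r\}$,
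\[
\frac1{b_k}\int_O\varphi(u/b_k,x,s)\dd m_k\to c\int\varphi(v,x,s)\dd v\dd\nu(x,s).
\]
Moreover, $(x,s)\in\supp\nu$ if and only if $(0,x,s)\in\supp\mu$.
\end{lem}
\begin{proof}
By approximation, we may assume that $\varphi$ is Lipschitz. Set $\bar\varphi(x,s)=\int\varphi\dd v$. For a pair $\sigma$ of length at least $\delta$, define
\[
\operatorname{Tr}_\sigma(\bar\varphi)=\sum_\theta\frac{\rho(\theta)\,\bar\varphi(x(\theta),s(\theta))}{|u'(\theta)|},
\]
where the sum is over the parameters at which the curve crosses $O\cap\{u=0\}$.

Along the curve in $O$, the derivative $u'$ is Lipschitz and bounded away from $0$ and $\infty$. So the crossings near $\supp\bar\varphi$ are uniformly separated, and the sum of $\rho(\theta)$ over them is at most $C$. For small $\beta>0$, every parameter where $\varphi(u/\beta,x,s)\neq0$ is within $C\beta$ of a crossing or of an endpoint. Near a crossing, we take $u/\beta$ as the variable of integration. The functions $x,s,\log\rho,\log|u'|$ vary there by $O(\beta)$. The two endpoints contribute $O(\sup\rho)$. We obtain
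\[
\left|\frac1\beta\int_O\varphi(u/\beta,x,s)\dd\sigma-\operatorname{Tr}_\sigma(\bar\varphi)\right|\leq C(\beta+\sup\rho).
\]
Average over the pairs of $m_k$. Writing $I_k(\beta)$ and $\operatorname{Tr}_k$ for the two averages, we get
\begin{equation}\label{two_scales}
|I_k(\beta)-\operatorname{Tr}_k|\leq C\beta+o(1),\quad\text{uniformly in small }\beta .
\end{equation}

For the constant sequence $\mu$, $I_k(\beta)=I^\mu(\beta)$ does not depend on $k$. By \eqref{two_scales}, $I^\mu(\beta)$ (as $\beta\to0$) and $\operatorname{Tr}_k$ (as $k\to\infty$) have a common limit. This limit is a positive linear functional of $\bar\varphi$, which defines $\nu$. For a general regular sequence, $I_k(\beta)\to cI^\mu(\beta)$ for fixed $\beta$. Using \eqref{two_scales} at the scales $\beta$ and $b_k$ gives $|I_k(b_k)-cI^\mu(\beta)|\leq C\beta+o(1)$. Letting $\beta\to0$ proves the convergence.

Clearly $(x,s)\in\supp\nu$ implies $(0,x,s)\in\supp\mu$. Conversely, let $V$ be a ball of small radius $\beta$ around $(0,x,s)\in\supp\mu$. Take $\bar\varphi\geq0$ equal to $1$ on the $C\beta$-neighborhood of $(x,s)$. A point of a pair lying in $V$ is within $C\beta$ of a crossing or of an endpoint. Hence $\mu(V)\leq C\operatorname{Tr}_k+o(1)$, and $\int\bar\varphi\dd\nu>0$.
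\end{proof}

\section{Passage through the channel}\label{sec_channel}

\subsection{Asymptotic behavior of the transition}

\begin{prop}\label{passage}
There are continuous functions $t^-$ and $w^->0$ on $(-r,0)$, and $t^+$ and $w^+>0$ on $(0,r)$, with
\[
t^\pm(g_0x)=t^\pm(x)+1,\qquad w^\pm(g_0x)\lambda_0(x)=\lambda w^\pm(x).
\]
The function $t^+$ is strictly increasing and tends to $-\infty$ at $0$. If $x$ and $x'=g_\eps^nx$ stay in compact subsets of $(-r,0)$ and $(0,r)$, then, uniformly as $\eps\to0^+$,
\begin{align}
t^+(x')&=t^-(x)+n-N+o(1),\label{pass_time}\\
w^+(x')\prod_{j<n}\lambda_\eps(g_\eps^jx)&=\lambda^nw^-(x)(1+o(1)).\label{pass_exp}
\end{align}
\end{prop}
\begin{proof}
Let $h_0,\dots,h_3$ be the Taylor coefficients of $g_\eps-\mathrm{id}$ at a point $x_\eps$. At $\eps=0$ and $x_\eps=0$, the expression $h_1h_2-h_0h_3$ vanishes, and its derivative in $x_\eps$ is $2a^2$. So we can choose $x_\eps=O(\eps)$ with $h_1h_2=h_0h_3$. In the coordinate $y=h_2(x-x_\eps)$, the map $g_\eps$ becomes
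\[
y\mapsto y+\omega\,(1+c_\eps y+O(\omega)),\qquad \omega=e+y^2,
\]
where $c_\eps=h_3/h_2^2$ and $e=h_0h_2=ab\eps+O(\eps^2)$. In particular $\pi/\sqrt e=N+o(1)$. Also $\log(\lambda_\eps(x)/\lambda)=\kappa y+O(\omega)$ for a constant $\kappa$.

Set $T_\eps=e^{-1/2}\arctan(y/\sqrt e)$ for $\eps>0$, $T_0=-1/y$, and $L_\eps=\frac12\log\omega$. We have
\[
T_\eps'=\frac1\omega,\quad T_\eps''=-\frac{2y}{\omega^2},\quad T_\eps'''=O(\omega^{-2}),\quad L_\eps'=\frac y\omega,\quad L_\eps''=O(\omega^{-1}).
\]
During one step, $\omega$ changes by a bounded factor. By Taylor's formula, one step adds $1+(c_\eps-1)y+O(\omega)$ to $T_\eps$ and $y+O(\omega)$ to $L_\eps$. Since $\omega$ is comparable to the increment of $y$, the errors telescope. Thus, with $\Theta_\eps=T_\eps+(1-c_\eps)L_\eps$, any orbit $x_0,\dots,x_n$ near $0$ satisfies
\begin{equation}\label{telescope}
\begin{aligned}
\Theta_\eps(x_n)-\Theta_\eps(x_0)&=n+O(x_n-x_0),\\
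\sum_{j<n}\log\frac{\lambda_\eps(x_j)}\lambda&=\kappa\bigl(L_\eps(x_n)-L_\eps(x_0)\bigr)+O(x_n-x_0).
\end{aligned}
\end{equation}
This holds also for $\eps=0$, on each side of $0$.

By \eqref{telescope}, the following limits as $j\to\infty$ exist locally uniformly:
\begin{gather*}
t^-(x)=\lim\bigl(\Theta_0(g_0^jx)-j\bigr),\qquad t^+(x)=\lim\bigl(\Theta_0(g_0^{-j}x)+j\bigr),\\
\log w^-(x)=\lim\Bigl(-\kappa L_0(g_0^jx)+\sum_{i=0}^{j-1}\log\frac{\lambda_0(g_0^ix)}\lambda\Bigr),\\
\log w^+(x)=\lim\Bigl(-\kappa L_0(g_0^{-j}x)-\sum_{i=1}^{j}\log\frac{\lambda_0(g_0^{-i}x)}\lambda\Bigr).
\end{gather*}
They satisfy the functional equations, as well as $t^\pm=\Theta_0+O(x)$ and $\log w^\pm=-\kappa L_0+O(x)$.

The function $\Theta_0\circ g_0-\Theta_0-1$ is $C^2$ and $O(x^2)$, so its derivative is $O(x)$. In the coordinate $\Theta_0$, the derivative of $g_0$ is therefore $1+O(|\Theta_0|^{-3})$. The product of these derivatives along a backward orbit converges to a positive limit. Hence $t^+$ is strictly increasing.

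Now fix a large $j$, and apply \eqref{telescope} between $g_\eps^jx$ and $g_\eps^{-j}x'$. These points are $o(1)$-close to $g_0^jx$ and $g_0^{-j}x'$, which are $O(1/j)$. Away from $0$ we have $T_\eps=\pm\frac\pi{2\sqrt e}+T_0+o(1)$, the sign being that of $y$. So
\[
n-2j=N+(t^+(x')-j)-(t^-(x)+j)+O(1/j)+o(1).
\]
Letting $j\to\infty$ gives \eqref{pass_time}. In the same way, the product of the $\lambda_\eps$ over these $n-2j$ steps is
\[
\lambda^{n-2j}\,\frac{w^-(g_0^jx)}{w^+(g_0^{-j}x')}\,\bigl(1+O(1/j)+o(1)\bigr).
\]
The functional equations account for the remaining $2j$ factors, and \eqref{pass_exp} follows.
\end{proof}

\subsection{The escaping set}

For $\eps=0$, a point $(u,x,0)$ with small $x>0$ has the coordinates $v=w^+(x)u$ and $t=t^+(x)$. Call it $\Psi(v,t)$. The relation
\[
f_0^q\Psi(v,t)=\Psi(\lambda v,t+1)
\]
extends $\Psi$ to a continuous map $\R^2\to M$. Let $E$ be the set of $(v,t)$ such that the $f_0$-orbit of $\Psi(v,t)$ enters $W$. Let $E'$ be the set where it enters $\Int U\setminus\Sigma$. These sets are open and disjoint. By Lemma \ref{decided}, their union has full measure on every line $t=\mathrm{const}$. Set
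\[
\ell(t)=\Leb\{v : (v,t)\in E\}.
\]

The part of the unstable curve of $p$ where $r/(2\lambda)\leq|u|\leq r$ lies in $\Int U\setminus\Sigma$. So there are a small $\eta>0$ and a compact set $K_0\subset\Int U\setminus\Sigma$ such that, for all small $\eps$,
\[
\Gamma:=\{r/(2\lambda)\leq|u|\leq r,\ |x|\leq\eta,\ |s|\leq\eta\}\subset K_0 .
\]
We choose $\eta$ with $\nu(|s|=\eta)=0$.

\begin{lem}\label{width}
We have $E\subset\{|v|\leq C\lambda^t\}$. The function $\ell$ is positive and continuous, and $\ell(t+1)=\lambda\ell(t)$.
\end{lem}
\begin{proof}
The set $E$ is invariant under $(v,t)\mapsto(\lambda v,t+1)$ and its inverse, which gives the last formula. If $0<x\leq\eta$ and $|v|\geq rw^+(x)$, then $\Psi(v,t^+(x))$ is an iterate of a point of $\Gamma$, so it lies in $U$. The inclusion follows by invariance. Positivity follows from (H3), since $E$ is open. If $t_k\to t$, then $1_E(v,t_k)\to1_E(v,t)$ whenever $(v,t)\in E\cup E'$. Dominated convergence gives the continuity.
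\end{proof}

\subsection{The gate}

For $\eps=0$, consider the compact set
\[
Q=f_0^q(U\setminus\Int O)\cap O\cap\{u=0,\ x\leq0\}.
\]
By Lemma \ref{boundary}, it has no point with $x=0$. So $x\leq-2\xi$ on $Q$ for some $\xi>0$.

\begin{lem}\label{entry}
Let $K\subset U\setminus\Sigma$ be compact. Consider a sequence of orbit segments $z_0,\dots,z_j$ in $U$, for parameters $\eps\to0$, with $z_j\to p$. Let $i\equiv j\pmod q$ be minimal such that $z_i,z_{i+q},\dots,z_j\in O$. If $z_0\in K$, or if $i\geq q$, then all limit points of $z_i$ lie in $Q$.
\end{lem}
\begin{proof}
Pass to a subsequence with $z_i\to z_*$. Either $i\geq q$ and $z_*\in f_0^q(U\setminus\Int O)$, or $i<q$ and $z_*\in f_0^iK$. In both cases $z_*\in U\setminus P$, so its orbit never hits $p$. Hence $j-i\to\infty$. Since $u$ is expanded in $O$, we get $u(z_*)=0$. Since $x$ does not decrease, $x(z_*)\leq0$. The second case would now contradict $K\cap\Sigma=\emptyset$.
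\end{proof}

The set $Q$ meets $\supp\mu$. Indeed, by (H4) and Poincar\'e recurrence, there are $f_0^q$-recurrent points of $\supp\mu$ arbitrarily close to $p$ with $u\neq0$. Their orbits leave $O$ and come back close to $p$, so Lemma \ref{entry} applies. Fix $z_*\in Q\cap\supp\mu$.

Choose $x_1<0$ with $|x_1|<\min(\xi,\eta)$. We take it so close to $0$ that, for small $\eps$, an $f_\eps^q$-orbit in $O$ going from $\{x\leq-\xi\}$ to $\{x\geq x_1\}$ arrives with $|s|<\eta$. Set
\[
\Delta=\{(x,s) : x_1\leq x\leq g_0x_1,\ |s|\leq\eta\}.
\]
By avoiding countably many values of $x_1$, we ensure that $\nu(\partial\Delta)=0$ and that the orbit of $z_*$ meets $\{0\}\times\Int\Delta$. Then $\nu(\Delta)>0$ by Lemma \ref{trace}. For a large constant $R$, define the \emph{gate}
\[
\boG=\{x_1\leq x<g_\eps x_1,\ |s|\leq\eta,\ |u|\leq R\lambda^{-N}\}.
\]

\begin{lem}\label{gate}
For $R$ large enough, the following holds.
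\begin{enumerate}
\item For small $\eps>0$, an orbit starting in $\boG$ needs at least $qN-C$ steps to return to $\boG$ or to enter $W$.
\item Let $K\subset U\setminus\Sigma$ be compact. For small $\eps>0$, an orbit starting in $K$ cannot enter $W$ without first visiting $\boG$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $(u,x,s)\in O$ with $x_1\leq x<g_\eps x_1$ and $|s|\leq\eta$. Let $n$ be the last time with $g_\eps^nx\leq\eta$. By Proposition \ref{passage}, $n=N+O(1)$ and $\prod_{j<n}\lambda_\eps(g_\eps^jx)$ is comparable to $\lambda^N$. If $|u|\leq R\lambda^{-N}$, the first $n-C$ iterates under $f_\eps^q$ stay in $O$, with $x$ increasing. This proves the first assertion. If $|u|>R\lambda^{-N}$ and $R$ is large, then $|u|$ reaches $r/(2\lambda)$ by time $n$. The orbit thus arrives in $\Gamma\subset K_0$ without meeting $W$.

For the second assertion, we may assume $K\supset K_0$. By Lemma \ref{entry}, there is a ball $O'$ around $p$ such that, for small $\eps$, an orbit going from $K$ to $O'$ inside $U$ has $x(z_i)\leq-\xi$. We take $O'$ so small that $x>g_\eps x_1$ and $|u|<r/(2\lambda)$ on it. Such an orbit has passed through $\{x_1\leq x<g_\eps x_1,\ |s|\leq\eta\}$. By the first paragraph, either it has visited $\boG$, or it returns to $K_0$ later without meeting $W$. In the latter case we start again.

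It remains to check that, for small $\eps$, an orbit starting in $K$ stays in $U$ up to its first visit to $O'$. The first $q$ steps stay in $U$, because $f_0^iK\subset\Int U$ for $i\geq1$. If a later step failed for a sequence $\eps\to0$, we would get in the limit an $f_0$-orbit $z_1,\dots,z_q$ in $U\setminus\{p\}$ with $f_0z_q\notin\Int U$. By (H3) and Lemma \ref{boundary}, all these points lie in $P$. One of them is then $p$, a contradiction.
\end{proof}

We also take $R$ so large that $E$ only contains points $(w^-(x)v,t^-(x)-\vartheta)$, with $(x,s)\in\Delta$ and $0\leq\vartheta\leq1$, for which $|v|<R/\lambda$. This is possible by Lemma \ref{width}.

\section{Limit theorem}\label{sec_limit}

Define
\begin{equation}\label{def_Phi}
\Phi(t)=\lambda^t\int_\Delta\frac{\ell(t^-(x)-t)}{w^-(x)}\dd\nu(x,s),\qquad \gamma_\eps=\lambda^{-N}\Phi(N).
\end{equation}
By Lemma \ref{width} and $\nu(\Delta)>0$, the function $\Phi$ is continuous, positive and $1$-periodic.

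\begin{thm}\label{main}
Assume (H1)--(H4). For every absolutely continuous probability measure $m$ and every $t>0$,
\[
m(\gamma_\eps\tau_\eps>t)\to m(\boB)\,e^{-t}\qquad\text{as }\eps\to0^+ .
\]
If the density of $m$ is bounded, then $\int(\gamma_\eps\tau_\eps)^j\dd m\to j!\,m(\boB)$ for every $j\geq1$.
\end{thm}

\subsection{Flux through the gate}

Let $K\subset U\setminus\Sigma$ be compact. We divide the gate into
\begin{gather*}
\boG^+=\{z\in\boG : \tau_\eps(z)\leq3qN/2\},\qquad
\boG^-_K=\{z\in\boG : \exists n>0,\ f_\eps^nz\in K\},\\
\boG^0_K=\boG\setminus(\boG^+\cup\boG^-_K).
\end{gather*}
By Lemma \ref{gate}, a point of $\boG$ that returns to $\boG$ has $\tau_\eps\geq2qN-C$. So, for small $\eps$, an orbit starting in $\boG^+$ never returns to $\boG$. By the second part of that lemma, $\boG^+\cap\boG^-_K=\emptyset$ for small $\eps$.

\begin{prop}\label{flux}
Let $\eps_k\to0^+$ be such that the fractional part of $N$ converges, and let $m_k$ be regular with weight $c$. Then $m_k(\boG^+)/\gamma_{\eps_k}\to c$. For every $\beta>0$, there is a compact $K\subset U\setminus\Sigma$ with $\limsup m_k(\boG^0_K)/\gamma_{\eps_k}\leq\beta$.
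\end{prop}
\begin{proof}
Let $n_k=\lfloor N\rfloor$ and $\vartheta=\lim(N-n_k)$. Use the coordinate $v=\lambda^{n_k}u$ on $\boG$. If $z_k\in\boG$ has coordinates converging to $(v,x,s)$, then
\begin{equation}\label{lavaurs}
f_{\eps_k}^{qn_k}z_k\to\Psi\bigl(w^-(x)v,\ t^-(x)-\vartheta\bigr).
\end{equation}
Indeed, fix a large $i$. By the proof of Lemma \ref{gate}, the first $n_k-i$ iterates of $z_k$ under $f_{\eps_k}^q$ lie in $O$, and the last one has its $x$-coordinate in a compact subset of $(0,r)$. Its $s$-coordinate tends to $0$. By Proposition \ref{passage}, it converges to $\Psi(\lambda^{-i}w^-(x)v,\ t^-(x)-\vartheta-i)$. Applying $f_{\eps_k}^{qi}$ gives \eqref{lavaurs}.

In these coordinates, $\lambda^{n_k}m_k$ converges vaguely to $\pi_*:=c\dd v\dd\nu$, by Lemma \ref{trace}. The gate converges to $G=\{|v|\leq R\lambda^{-\vartheta}\}\times\Delta$, whose boundary is $\pi_*$-null. Hence $\lambda^{n_k}m_k(\boG)\to\pi_*(G)$.

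Let $G^+$ and $G^-$ be the subsets of $\Int G$ where $(w^-(x)v,t^-(x)-\vartheta)$ lies in $E$ and in $E'$. They are open and disjoint, and their union has full measure in $G$. By \eqref{lavaurs}, each compact subset of $G^+$ lies in $\boG^+$ for large $k$. Similarly, each compact subset of $G^-$ lies in $\boG^-_K$ for a suitable $K$ and large $k$. As $\boG^+$ and $\boG^-_K$ are disjoint, we deduce that $\lambda^{n_k}m_k(\boG^+)\to\pi_*(G^+)$, and that $\limsup\lambda^{n_k}m_k(\boG^0_K)$ can be made arbitrarily small.

By the choice of $R$,
\[
\pi_*(G^+)=c\int_\Delta\frac{\ell(t^-(x)-\vartheta)}{w^-(x)}\dd\nu=c\lambda^{-\vartheta}\Phi(\vartheta).
\]
Since $\lambda^{n_k}\gamma_{\eps_k}\to\lambda^{-\vartheta}\Phi(\vartheta)>0$, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{decided} and Fubini's theorem, almost every point outside $\boB$ enters $W$ under $f_0$. At such a point, $\tau_\eps$ stays bounded as $\eps\to0$. For the first assertion, we may thus assume $m(\boB)=1$. By approximation in total variation, we may take $m$ uniform on a small box contained in the open set $\boB$.

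Let $\eps_k\to0^+$, and write $\gamma,\tau,f$ for $\gamma_{\eps_k},\tau_{\eps_k},f_{\eps_k}$. For some fixed $n_0$, the measures $\sigma_k=f^{n_0}_*m$ lie in $\boS$. It is enough to find the limit of
\[
H_k(t)=\sigma_k(\gamma\tau\leq t).
\]
After extraction, the fractional part of $N$ converges, and $H_k$ converges to a nondecreasing function $H$ at the continuity points of $H$. Let $t>0$ be such a point. Set $T=\lceil t/\gamma\rceil$ and $m_k=\frac1T\sum_{j<T}f^j_*\sigma_k$. Since $W$ is absorbing,
\[
m_k(M\setminus W)=\frac1T\sum_{j<T}\sigma_k(\tau>j)\to\frac1t\int_0^t(1-H).
\]
An orbit visits $\boG^+$ at most once. So Lemma \ref{averages} and Proposition \ref{flux} give
\begin{equation}\label{count}
\sigma_k(\text{the orbit visits }\boG^+\text{ before time }T)=Tm_k(\boG^+)\to\int_0^t(1-H).
\end{equation}

On this event $\tau\leq T+3qN/2$, and $\gamma N\to0$. Hence $H(t)\geq\int_0^t(1-H)$.

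For the converse, fix $\beta>0$. By Lemma \ref{decided}, the $f_0$-orbit of $m$-almost every point enters the open set $\Int U\setminus\Sigma$. So there is a compact $K\subset U\setminus\Sigma$ which is visited with $\sigma_k$-probability at least $1-\beta$ for large $k$. We enlarge $K$ so that Proposition \ref{flux} applies to it.

Consider an orbit that visits $K$ and has $\tau\leq T$. By Lemma \ref{gate}, it visits $\boG$ between its last visit to $K$ and the time $\tau$. That point of $\boG$ is not in $\boG^-_K$. Therefore
\[
H_k(t)\leq\beta+Tm_k(\boG^+)+Tm_k(\boG^0_K),
\]
and $H(t)\leq\int_0^t(1-H)+(1+t)\beta$. We have shown that
\[
H(t)=\int_0^t(1-H)
\]
at every continuity point of $H$. The only solution is $H(t)=1-e^{-t}$, which proves the first assertion.

For the moments, we prove a uniform tail bound. Set $T=\lceil3/\gamma\rceil$, and let now $\sigma_k\in\boS$ be arbitrary. We still have $Tm_k(\boG^+)\leq1$, and $m_k(M\setminus W)\geq\sigma_k(\tau\geq T)$. Lemma \ref{averages} and Proposition \ref{flux} give $\limsup\sigma_k(\tau\geq T)\leq1/3$. So, for small $\eps$, $\sigma(\tau\geq T)\leq1/2$ for all $\sigma\in\boS$.

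Cut $f^T_*\sigma$ into standard pairs. A curve that is not contained in $W$ is disjoint from $f(\overline W)$, so its points come from $\{\tau\geq T\}$. These curves thus carry a mass at most $1/2$. Applying this repeatedly to the remaining curves gives $\sigma(\tau>jT)\leq2^{-j}$ for all $j$. This applies to Lebesgue measure. Hence all powers of $\gamma_\eps\tau_\eps$ are uniformly integrable when $m$ has a bounded density, and the moments converge. \qed

\section{Examples}\label{sec_examples}

\subsection{The map of Grebogi, Ott and Yorke}

\begin{lem}\label{criterion}
Let $f_\eps(\theta,y)=(d\theta,G_\eps(\theta,y))$, with $y$ in an interval and $d\geq2$ an integer, satisfy (H1) and (H2) at a fixed point $p=(0,y_*)$. Let $U$ be a compact set containing $p$ and a horizontal circle, with $f_0(U\setminus\{p\})\subset\Int U$. Let $W$ be open, with $f_0(\overline W)\subset W$ and $\overline W\cap U=\emptyset$. Assume that:
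\begin{enumerate}
\item on the line $\theta=0$, the points with $y\leq y_*$ converge to $p$ under $f_0$, and the others enter $W$;
\item for almost every $\theta$, the diameter of the image under $f_0^n$ of the fiber of $U$ over $\theta$ tends to $0$.
\end{enumerate}
Then (H3) and (H4) hold.
\end{lem}
\begin{proof}
If an admissible curve passes through a point converging to $p$, the normal form shows that its iterates accumulate on the unstable curve of $p$. Applied to the horizontal circle, this shows that $U$ contains the unstable curve. The points $(0,y)$ with $y>y_*$ close to $y_*$ give the rest of (H3).

Every admissible curve has an iterate crossing $\theta=0$. By the first assumption and the previous paragraph, it contains a point entering $W\cup\Int U$. Let $Z$ be the closed set of points that never do. The function $\sigma\mapsto\sigma(Z)$ is upper semicontinuous and less than $1$ on the compact set of standard pairs, so its supremum is less than $1$. If $Z$ had positive length on an admissible curve, the iterates of short arcs around a density point would contradict this bound.

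By invariance, a $u$-Gibbs measure giving no mass to $W$ is therefore carried by $U$. Its projection to $S^1$ is invariant and absolutely continuous, hence equal to Lebesgue measure. Given two such measures, couple them fiber by fiber and apply $f_0^n$. The second assumption shows that they are equal. Existence follows by averaging the iterates of the horizontal circle. Finally, the support is invariant and contains an admissible curve. So it meets $\theta=0$, and contains $p$.
\end{proof}

The invariant line $\theta=0$ is transverse to $\partial_u$, so $G_\eps(0,\cdot)$ is smoothly conjugate to $g_\eps$. The product $ab$ is invariant under such conjugacies, and can be read on this line.

\begin{cor}\label{cor_goy}
Let $1-1/\sqrt2<\alpha<1$, $z_*=(1-\alpha)/2$ and $\sqrt2z_*<y_W<1/2$. For the map \eqref{goy}, let $\tau_\eps$ be the first time at which $z>z_*+y_W$, and let the initial point be uniform on $S^1\times[z_*-1/2,z_*]$. Then $\tau_\eps/E(\tau_\eps)$ converges to the exponential law of mean $1$, and
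\[
E(\tau_\eps)\sim\frac{2^{\pi/\sqrt\eps}}{\Phi(\pi/\sqrt\eps)}
\]
for a continuous, positive, $1$-periodic function $\Phi$.
\end{cor}
\begin{proof}
With $y=z-z_*$, the fiber map is
\[
y\mapsto y+y^2-z_*^2(1-\cos2\pi\theta)+\eps\cos2\pi\theta,\qquad z_*^2<1/8 .
\]
Take $B=[-3/4,1]$, $U=S^1\times[-1/2,0]$ and $W=\{y>y_W\}$. Modify $y+y^2$ on $(y_W,1]$ into an increasing function with slope less than $2$ and values less than $1$. This does not change $\tau_\eps$. The fiber derivative is less than $2$ in absolute value, so (H1) holds for large $D$. Condition (H2) holds with $\lambda=2$ and $ab=1$.

We have $f_0(U\setminus\{p\})\subset\Int U$ because $-1/4-2z_*^2>-1/2$, and $f_0(\overline W)\subset W$ because $y_W^2>2z_*^2$. On $U$, the fiber derivative lies in $[0,1]$. It is at most $1-2z_*^2$ after each step with $\cos2\pi\theta\leq0$, and almost every $\theta$ makes infinitely many such steps. So Lemma \ref{criterion} and Theorem \ref{main} apply.
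\end{proof}

\subsection{The prefactor can oscillate}

We do not know whether $\Phi$ is constant in Corollary \ref{cor_goy}. In general it is not.

\begin{prop}\label{oscillation}
For every large integer $d$, there is a family satisfying (H1)--(H4) with $\lambda=d$ and $\max\Phi/\min\Phi\geq\sqrt d/2$.
\end{prop}
\begin{proof}
Let $g$ be the map $y+y^2$ on $[-3/4,1]$, modified beyond $1/4$ as above. Extend its coordinate $t^+$ to $(0,1/4]$ by the functional equation. Let $y_2=1/8$, and choose $y_3>y_2$ with $t^+(y_3)-t^+(y_2)<1/2$. Let $k$ be smooth and nondecreasing, equal to $-1/4$ for $y\leq y_2$ and to $1/2$ for $y\geq y_3$. Take $d>\max(4,\sup k')$. Let $\chi:S^1\to[0,1]$ be smooth, equal to $1$ for $|\theta|\leq\frac1{8d}$ and to $0$ for $|\theta|\geq\frac1{4d}$, where $|\theta|$ is the distance to $0$. Set
\[
G_\eps(\theta,y)=\chi(\theta)(g(y)+\eps)+(1-\chi(\theta))k(y),
\]
with $U=\{-1/2\leq y\leq|\theta|/4\}$ and $W=\{y>y_3\}$.

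On $U$, we have $G_0=-1/4$ if $|\theta|\geq\frac1{4d}$. If $0<|\theta|<\frac1{4d}$, we have $-1/4\leq G_0\leq|\theta|/2<|d\theta|/4$. The hypotheses of Lemma \ref{criterion} follow. Near $p$ the map is a product, so we may take $(u,x)=(\theta,y)$ and $w^\pm=1$.

A point of $\supp\mu$ has a backward orbit in $\supp\mu$. If the point lies on $\theta=0$ and is not $p$, this backward orbit must leave the line, and it does so through $(0,-1/4)$. Hence $\nu$ has a single atom, and no other mass, in $\Delta$. By \eqref{def_Phi}, $\Phi(t)$ is proportional to $d^t\ell(t_0-t)$ for some $t_0$.

Let $t\in(t^+(y_3),t^+(y_2)+1]$, an interval of length more than $1/2$. If $|v|\leq1/8$, all the points $\Psi(d^{-j}v,t-j)$ with $j\geq1$ lie where $\chi=1$, so $\Psi(v,t)\in W$. If $|v|\geq1/4$, one of these points has $\frac1{4d}\leq|\theta|\leq\frac14$. Its fiber coordinate is at most $y_2$, since $G_0\leq g$ for $y\leq y_2$. It is therefore sent to $\{y=-1/4\}\subset U$. So $1/4\leq\ell\leq1/2$ on the whole interval, while $d^{-t}$ varies there by a factor at least $\sqrt d$.
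\end{proof}

\subsection{Lifshitz tails}

Let $V\in C^\infty(S^1)$, with $V(0)=0$ and $V>0$ elsewhere. Consider the half-line operators
\[
(H_\theta\psi)_n=2\psi_n-\psi_{n+1}-\psi_{n-1}+V(d^n\theta)\psi_n .
\]
Let $\mathcal N$ be their integrated density of states with respect to Lebesgue measure on $S^1$. By Sturm oscillation theory (\cite[Chapter 4]{Tes00}), $\mathcal N(\eps)$ is, for almost every $\theta$, the frequency of sign changes of any nonzero real solution of $H_\theta\psi=\eps\psi$.

For independent binary disorder, Nieuwenhuizen and Luck \cite{NL85} found Lifshitz tails with a periodic amplitude. Rigorous bounds in that setting are given in \cite{SB03} and \cite{BBW15}. For our deterministic potentials, Proposition \ref{flux} gives an asymptotic equivalent.

\begin{thm}
For each $d\geq2$ there is $V_0>0$ such that, if $\max V\leq V_0$, then
\[
\mathcal N(\eps)\sim d^{-\pi/\sqrt\eps}\,\Phi(\pi/\sqrt\eps)\qquad\text{as }\eps\to0^+,
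\]
for a continuous, positive, $1$-periodic function $\Phi$.
\end{thm}
\begin{proof}
The variable $y=1-\psi_n/\psi_{n-1}$ in the projective line evolves by
\[
f_\eps(\theta,y)=\Bigl(d\theta,\ \frac y{1-y}+\eps-V(\theta)\Bigr).
\]
A sign change corresponds to a passage across $y=1$. A parabolic matrix can be conjugated arbitrarily close to the identity. So, for small $V_0$, the fiber derivative is less than $d$ in a suitable angular coordinate, and (H1) holds.

Let $U$ be the product of $S^1$ with the arc going from $1$ through $\infty$ to $0$. Lift the fiber to the real line, and let $W$ be the region beyond the next lift of $1$. We modify the lift far inside $W$ to get a self-map of a compact annulus. After two steps, $U$ is mapped into $\{-1-V_0\leq y\leq0\}$. There the fiber derivative $(1-y)^{-2}$ is at most $1$, and it is bounded away from $1$ after each step with $|\theta|\geq1/4$. So Lemma \ref{criterion} applies, with $\lambda=d$ and $ab=1$.

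We return to the torus. Just after a passage across $y=1$, an orbit lies in the compact set $K_1=S^1\times[1,\infty]\subset U\setminus\Sigma$. By Lemma \ref{decided}, every $u$-Gibbs measure of $f_0$ on the torus is thus carried by $U$, and equals $\mu$. Let $m_\eps$ be a $u$-Gibbs measure of $f_\eps$ on the torus. Then $m_\eps\to\mu$. By invariance, $m_\eps$ is a mixture of pairs with $\sup\rho$ as small as we wish. Lemma \ref{trace} and Proposition \ref{flux} only involve the mass in $O$, so they apply to $m_\eps$ with weight $1$.

Let $K\supset K_1$. Each visit to $\boG^+$ is followed by a passage across $y=1$ before the next visit to $\boG$. Between two consecutive passages there is a visit to $\boG^+\cup\boG^0_K$, by Lemma \ref{gate} applied at the last visit to $K$. Since $m_\eps$ projects to Lebesgue measure, Birkhoff's theorem gives
\[
m_\eps(\boG^+)\leq\mathcal N(\eps)\leq m_\eps(\boG^+)+m_\eps(\boG^0_K).
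\]
By Proposition \ref{flux}, every sequence $\eps\to0^+$ has a subsequence along which $\mathcal N(\eps)/\gamma_\eps\to1$. This concludes the proof.
\end{proof}

\end{document}
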